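\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cart}{\circledcirc}
\newcommand{\tn}{\widetilde\nabla}
\begin{document}
\title[Prolongation by coordinates on jets]
{Prolongation of Geometric Overdetermined Systems by Coordinates on Jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
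\begin{abstract}
Branson, \v{C}ap, Eastwood, and Gover proved that a semilinear equation whose
symbol is a Cartan product is equivalent to a closed first order system on a
bundle induced by an irreducible representation. We give a short proof that
uses neither Lie algebra cohomology nor curvature. The closed system is read
off from one change of coordinates on a jet bundle, and the representation is
identified by a nilpotency argument.
\end{abstract}
\maketitle

\section{Introduction}
The equation $\sigma^{(k)}=f(x,\sigma,\dots,\sigma^{(k-1)})$ becomes a first
order system once the lower derivatives are treated as unknowns. One way to
describe this reduction is to notice that
$$\sigma,\ \sigma',\ \dots,\ \sigma^{(k-1)}\qquad\mbox{and}\qquad
D\sigma=\sigma^{(k)}-f(x,\sigma,\dots,\sigma^{(k-1)})$$
are coordinates on the space of $k$-jets at~$x$. The derivative of each unknown
is a function of these coordinates, and the system results from setting the
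last coordinate to zero.

The same description works for the partial differential equations prolonged by
Branson, \v{C}ap, Eastwood, and Gover~\cite{bceg}, and leads to a short proof
of their main theorem. That theorem has an algebraic half, which says that the
new unknowns fill out an irreducible representation, and a differential half,
which produces the closed system. Their proof of the first rests on Kostant's
Hodge theory and his computation of Lie algebra cohomology~\cite{kostant}.
Their proof of the second uses that theory again, together with a curvature
computation and three successive rewritings of the equation. Here the first
half is Proposition~\ref{algebraic}, which needs only elementary highest weight
theory. The second is the single formula~(\ref{Phi}) and its verification.

Two examples from \cite{bceg} show the idea. We use abstract indices, with
$(\nabla_a\nabla_b-\nabla_b\nabla_a)X^c=R_{ab}{}^c{}_dX^d$ and
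$R_{ab}=R_{ca}{}^c{}_b$.

\subsection{An affine example}
Let $\nabla$ be torsion-free. For an arbitrary $1$-form $\sigma_a$, put
$\mu_{ab}=\nabla_{[a}\sigma_{b]}$ and $\theta_{ab}=\nabla_{(a}\sigma_{b)}$.
Then $(\sigma,\mu,\theta,\nabla\theta)$ are coordinates on $2$-jets, in which
$$\nabla_a\sigma_b=\mu_{ab}+\theta_{ab},\qquad
\nabla_a\mu_{bc}=R_{bc}{}^d{}_a\sigma_d+\nabla_b\theta_{ca}-\nabla_c\theta_{ba}.$$
Deleting the terms in $\theta$ gives the closed form of the Killing equation.

\subsection{A Riemannian example}
For a function $\sigma$ on a Riemannian manifold of dimension $n\geq3$, put
$\mu_a=\nabla_a\sigma$, $\rho=\frac1n\nabla^a\mu_a$, and
$\theta_{ab}=\nabla_a\mu_b-\rho g_{ab}$. This time $\nabla\theta$ has too many
components, so we keep only its trace and its trace-free symmetric part.
Together with $(\sigma,\mu,\rho,\theta)$, these are coordinates on $3$-jets.
We find
$$\nabla_a\sigma=\mu_a,\qquad\nabla_a\mu_b=\rho g_{ab}+\theta_{ab},\qquad
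(n-1)\nabla_a\rho=-R_a{}^b\mu_b+\nabla^b\theta_{ab},$$
and deleting the terms in $\theta$ gives the closed form of the equation
$\theta=0$.

\subsection{Discussion}
In general there is no need to find such identities. It is enough to know that
the coordinates are coordinates, and this depends only on symbols.

The method of \cite{bceg} is explained by \v{C}ap in~\cite{cap} and extended to
filtered manifolds by Neusser~\cite{neusser}. Hammerl, Somberg, Sou\v{c}ek, and
\v{S}ilhan~\cite{hsss} prolong first BGG operators by normalising the curvature
of a tractor connection. Their result has an invariance that we do not seek.
All of these use Kostant's theory. Closer to our \S\ref{proof} are the general
prolongations of \emph{linear} equations of finite type by Semmelmann and
Weingart~\cite[\S6]{sw}, Eastwood and Gover~\cite{eg}, and Eastwood and
Leistner~\cite[\S1]{el}. The last two proceed one order at a time, forming a
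new operator from curvature at each stage.

Several of our ingredients are borrowed. The connection $\tn$ and the recursion
for $L$ come from~\cite{bceg}, and the spaces $\bV_i$ are the classical
prolongations of the symbol~\cite{spencer}. Separating the derivatives that an
equation determines from those it leaves free goes back to Riquier and
Janet~\cite{janet}. The presentation of an irreducible module in
\S\ref{algebra} is a form of Harish-Chandra's \cite[\S21.4]{humphreys}, and is
the last step of Lepowsky's resolution~\cite{lepowsky}. We prove it rather than
quote it, by the textbook nilpotency argument \cite[\S21.2]{humphreys} with the
commutativity of $\g_{-1}$ taking the place of the Weyl group. What we add is
the use of this presentation in place of cohomology, the
formula~(\ref{Phi}), and the pointwise argument that verifies it for linear and
semilinear equations alike.

\section{Statement of the main results}
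A differential operator of order at most $r$ on a vector bundle $E$ will be
identified with the corresponding smooth fibre-preserving map on the jet
bundle~$J^rE$. It is \emph{semilinear of order $r$} if it is the sum of a
linear operator of order at most $r$ and an arbitrary operator of order at
most $r-1$. Its symbol $s$ is that of the linear summand, a homomorphism
defined on $\bigodot^r\Lambda^1\otimes E$, where $\Lambda^1$ is the cotangent
bundle. If $P$ is such an operator and $\nabla$ is a connection on its target,
then the chain rule shows that
\begin{equation}\label{rule}\textstyle
\nabla P\mbox{ is semilinear of order }r+1,\mbox{ with symbol }
(\id\otimes s)|_{\bigodot^{r+1}\Lambda^1\otimes E}.
\end{equation}

The geometric setting is that of~\cite{bceg}. Let $G$ be a Lie group with
$|1|$-graded semisimple Lie algebra $\g=\g_{-1}\oplus\g_0\oplus\g_1$. After
complexification, the degree of a root is its coefficient on one distinguished
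simple root~$\alpha_0$, whose fundamental weight we call~$\omega_0$. Let
$G_0'\subset G$ be a subgroup that preserves the grading and has Lie algebra
$\g_0'=[\g_0,\g_0]$. Let $M$ be a manifold with a first order $G_0'$-structure,
so that the irreducible modules $\g_{-1}$ and $\g_1=\g_{-1}^*$ induce $TM$
and~$\Lambda^1$. A compatible connection $\nabla$ on~$TM$, which may have
torsion, induces a connection $\nabla$ on every associated bundle. The pairs
${\mathrm{SL}}(n,\mathbb{R})\subset{\mathrm{SL}}(n+1,\mathbb{R})$ and
${\mathrm{SO}}(n)\subset{\mathrm{SO}}(n+1,1)$ give the affine and Riemannian
cases.

Fix $k\geq1$ and an irreducible representation $\bE$ of~$G_0'$, and let $\mu$
be the highest weight of~$\bE^*$. Write
$$\textstyle\pi:\bigodot^k\g_1\otimes\bE\longrightarrow
\bF=\cart^k\g_1\cart\bE$$
for the projection onto the Cartan product. This is the summand whose dual is
generated by the product of highest weight vectors. For $i\geq k$, let
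$$\textstyle s_i:\bigodot^i\g_1\otimes\bE\longrightarrow
\bigotimes^{i-k}\g_1\otimes\bF$$
be the restriction of $\id\otimes\pi$. For $0\leq i<k$, let $s_i$ be the zero
map on $\bigodot^i\g_1\otimes\bE$. Put
$$\textstyle\bV_i=\ker s_i,\qquad\bW_i=\im s_i,\qquad\bV=\bigoplus_i\bV_i.$$
These are $G_0'$-modules, and $\bV_0=\bE$. Ordinary capitals $E,F,V_i,W_i,V$
will denote the induced bundles. If $\bE$ splits into several irreducibles
under the complexification of~$\g_0'$, then Cartan products and statements
about highest weights are to be read summand by summand.

\begin{theorem}[Branson, \v{C}ap, Eastwood, Gover]\label{main}
The space $\bV$ is finite-dimensional. It is the restriction of the irreducible
$\g$-module whose dual has highest weight $\lambda=\mu+(k-1)\omega_0$. Let $N$
be the largest integer with $\bV_N\neq0$.

Each compatible connection $\nabla$ canonically determines a connection $\tn$
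on $V$ and a linear differential operator $L:E\to V$ of order~$N$, for which
the following holds. Every semilinear operator $D:E\to F$ of order $k$ with
symbol $\pi$ canonically determines a fibre-preserving map
$\Phi:V\to\Lambda^1\otimes V$ such that $\sigma\mapsto L\sigma$ and
$\Sigma\mapsto\Sigma_0$ are mutually inverse bijections
$$\{\sigma\in\Gamma(E):D\sigma=0\}\cong
\{\Sigma\in\Gamma(V):\tn\Sigma+\Phi(\Sigma)=0\}.$$
The map $\Phi$ is linear whenever $D$ is.
\end{theorem}

\begin{corollary}\label{bounds}
On a connected manifold, two solutions of $D\sigma=0$ with the same $N$-jet at
one point are equal. For linear~$D$, the solutions form a space of dimension at
most $\dim\bV$.
\end{corollary}
\begin{proof}
Along any curve, $\tn\Sigma+\Phi(\Sigma)=0$ is a first order ordinary
differential equation. Hence $L\sigma$ is determined by its value at one point.
\end{proof}

\section{The algebraic ingredients}\label{algebra}
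Directly from the definition,
\begin{equation}\label{inclusion}
\bV_i\subseteq\g_1\otimes\bV_{i-1}\qquad\mbox{for }i\geq1.
\end{equation}
To identify $\bV$ we use the Poincar\'e--Birkhoff--Witt theorem and one
standard consequence of Weyl's theorem on complete reducibility: a
finite-dimensional module over a complex semisimple Lie algebra is irreducible
if it is generated by a highest weight vector
\cite[\S\S6.3, 17.3, 20.2]{humphreys}.

\begin{proposition}\label{algebraic}
We have $\bV_i=0$ for large~$i$, and $\bV^*$ is the irreducible $\g$-module of
highest weight~$\lambda$.
\end{proposition}
\begin{proof}
The construction of $\bV_i$ commutes with complexification and direct sums. So
we may work over $\mathbb{C}$ and take $\bE$ to be irreducible under~$\g_0'$.
Let $e_j,f_j,h_j$ be the Chevalley generators of~$\g$, with $j=0$ belonging
to~$\alpha_0$, and let $v\in\bE^*$ be a highest weight vector. The centre of
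$\g_0$ is one-dimensional and $h_0\notin\g_0'$, so we can make the centre act
on $\bE^*$ by scalars in such a way that $h_0v=(k-1)v$. Then $v$ has
weight~$\lambda$. Let $\g_1$ act by zero and form the induced module
$$\textstyle\bA=\U(\g)\otimes_{\U(\g_0\oplus\g_1)}\bE^*
=\bigoplus_{i\geq0}\bigodot^i\g_{-1}\otimes\bE^*.$$
It is generated by~$v$, and the Abelian algebra $\g_{-1}$ acts on it by
multiplication.

For $j\neq0$ we have $[e_j,f_0]=0$. Thus $f_0$ is a highest weight vector of
the $\g_0'$-module $\g_{-1}$, and $w=f_0^kv$ generates
$\bF^*\subseteq\bigodot^k\g_{-1}\otimes\bE^*$ under~$\g_0$. Also $e_jw=0$ for
$j\neq0$, and
$$e_0w=kf_0^{k-1}(h_0-k+1)v=0.$$
Hence $\g_1w=0$, and so $\U(\g)w=\U(\g_{-1})\bF^*$. The part of this submodule
in degree $i$ is precisely the image of the transpose of~$s_i$. The quotient
$\g$-module is therefore
$$\textstyle\bB=\bA/\U(\g)w=\bigoplus_{i\geq0}\bV_i^*.$$
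It is generated by a highest weight vector of weight~$\lambda$, so it only
remains to show that it is finite-dimensional.

Let $\mathfrak{a}$ be the set of $X\in\g_{-1}$ such that some power of $X$
annihilates $\bE^*=\bV_0^*$ in~$\bB$. It is a linear subspace, because
$\g_{-1}$ is Abelian. It is invariant under the simply connected group
of~$\g_0'$, because that group acts on each $\bV_i^*$ compatibly with
multiplication. Finally, it contains~$f_0$. Indeed, for $u\in\U(\g)$,
$$f_0^muv=\sum_{j=0}^m\binom mj\big((\ad f_0)^ju\big)f_0^{m-j}v,$$
and this vanishes in $\bB$ for large~$m$, since $\ad f_0$ is locally nilpotent
on $\U(\g)$ and $f_0^kv=0$. As $\g_{-1}$ is irreducible,
$\mathfrak{a}=\g_{-1}$. Choose a basis $X_1,\dots,X_n$ of $\g_{-1}$ and $m$
with $X_j^m\bE^*=0$ for all~$j$. Every monomial of degree greater than
$n(m-1)$ then annihilates~$\bE^*$. Hence $\bV_i^*=0$ for $i>n(m-1)$.
\end{proof}

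The grading element $Z\in\g_0$ acts on $\bV_i^*$ by $\lambda(Z)-i$. It follows
that $N=(\lambda-w_0\lambda)(Z)$, where $w_0$ is the longest element of the
Weyl group. The scalar $\lambda(Z)$ is rational, so the action of $\g$ is
defined over $\mathbb{R}$ when $\bE$ is real and absolutely irreducible
under~$\g_0'$. Note also that $N\geq k-1$.

We shall need equivariant projections of $\bigotimes^i\g_1\otimes\bE$ onto its
subspaces $\bV_i$ and~$\bW_i$. Any will do, and for connected $G_0'$ they exist
by Weyl's theorem. The next lemma serves only to make a canonical choice, valid
for every~$G_0'$. It uses the fact that a complex semisimple Lie algebra has a
compact real form, unique up to inner automorphism \cite[Chapter~VI]{knapp}.

\begin{lemma}\label{projections}
There are canonical $G_0'$-equivariant projections $p_i$ and $q_i$ of
$\bigotimes^i\g_1\otimes\bE$ onto $\bV_i$ and $\bW_i$, respectively.
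\end{lemma}
\begin{proof}
Complexify, choose a compact real form of~$\g_0'$, and give $\g_1$ and $\bE$
Hermitian inner products invariant under it. Take the orthogonal projections,
which commute with~$\g_0'$. Other inner products differ from these by a scalar
on $\g_1$ and a self-adjoint $\g_0'$-endomorphism of~$\bE$. Such an
endomorphism preserves $\bV_i$ and $\bW_i$, hence also their orthogonal
complements, so the projections do not change. Nor do they depend on the
compact form, since they commute with the simply connected group of~$\g_0'$.
Now $G_0'$, and complex conjugation when $\bE$ is real, preserve the two
subspaces and permute the possible choices. They therefore commute with the
projections.
\end{proof}

\section{Proof of the main theorem}\label{proof}
Proposition~\ref{algebraic} is the first paragraph of Theorem~\ref{main}. For
the second, fix $\nabla$ and regard $s_i,p_i,q_i$ as homomorphisms of bundles.

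\subsection*{The connection and the splitting operator}
By (\ref{inclusion}), the formula
$$(\tn\Sigma)_i=\nabla\Sigma_i-\Sigma_{i+1},\qquad\mbox{with }\Sigma_{N+1}=0,$$
defines a connection on~$V$. Define linear operators $L_i:E\to V_i$ by
\begin{equation}\label{L}
L_0\sigma=\sigma,\qquad L_i\sigma=p_i\nabla L_{i-1}\sigma,
\end{equation}
and put $L=(L_0,\dots,L_N)$. By (\ref{rule}), (\ref{inclusion}), and induction,
$L_i$ has order at most $i$ and its symbol
$\ell_i:\bigodot^i\Lambda^1\otimes E\to V_i$ is the identity on~$V_i$. In
particular, $L$ has order exactly~$N$. Neither $\tn$ nor $L$ involves~$D$.

\subsection*{Coordinates on jets}
Given~$D$, define $D_i:E\to W_i$ by
$$D_i=0\quad\mbox{for }i<k,\qquad
D_i=q_i\nabla^{i-k}D\quad\mbox{for }i\geq k.$$
By (\ref{rule}), $D_i$ is semilinear of order $i$ with symbol~$s_i$. Since
$W_k=F$, we have $D_k=D$.

\begin{lemma}\label{coordinates}
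For every $r\geq0$, the fibre-preserving map
$$\textstyle\Theta_r=(L_i,D_i)_{i\leq r}:J^rE\longrightarrow
\bigoplus_{i\leq r}(V_i\oplus W_i)$$
is a diffeomorphism. It is linear if $D$ is linear or if $r<k$.
\end{lemma}
\begin{proof}
The map $\Theta_0$ is the identity. For $r\geq1$, the operator $(L_r,D_r)$ is
semilinear of order $r$ with symbol
$$\textstyle(\ell_r,s_r):\bigodot^r\Lambda^1\otimes E\longrightarrow
V_r\oplus W_r.$$
This symbol is invertible, because $s_r$ is onto $W_r$ and $\ell_r$ is the
identity on its kernel~$V_r$. So $(L_r,D_r)$ is an affine isomorphism on each
fibre of $J^rE\to J^{r-1}E$, and it identifies $J^rE$ with
$J^{r-1}E\times_M(V_r\oplus W_r)$. The first claim follows by induction, and
the second is clear.
\end{proof}

\subsection*{The closed system}
Take $r=N+1$, so that $V_r=0$ and $r\geq k$. Define $Q:V\to J^{N+1}E$ by
$Q(\xi)=\Theta_{N+1}^{-1}(\xi,0)$. Thus $Q(\xi)$ is the unique $(N+1)$-jet on
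which $L$ takes the value $\xi$ and $D_k,\dots,D_{N+1}$ vanish. The operator
$\tn L$ is a homomorphism $J^{N+1}E\to\Lambda^1\otimes V$, and we set
\begin{equation}\label{Phi}
\Phi=-(\tn L)\circ Q.
\end{equation}
No choice has been made beyond that of~$\nabla$. If $D$ is linear, then so are
$Q$ and~$\Phi$.

\subsection*{From the equation to the system}
Suppose that $D\sigma=0$. Then every $D_i\sigma$ vanishes, so
$j^{N+1}\sigma=Q(L\sigma)$. Applying $\tn L$ gives
$\tn L\sigma=-\Phi(L\sigma)$. Moreover, $(L\sigma)_0=\sigma$.

\subsection*{From the system to the equation}
Suppose that $\tn\Sigma+\Phi(\Sigma)=0$, and put $\sigma=\Sigma_0$. Given
$x\in M$, choose a section $\tau$ of $E$ whose $(N+1)$-jet at $x$ is
$Q(\Sigma(x))$. At the point~$x$,
$$D\tau=0,\qquad L\tau=\Sigma,\qquad\tn L\tau=-\Phi(\Sigma)=\tn\Sigma.$$
The last two equations say that
\begin{equation}\label{contact}
\Sigma\mbox{ and }L\tau\mbox{ have the same $1$-jet at }x.
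\end{equation}
Now $L\tau$ satisfies the first order relations~(\ref{L}). Hence
$\Sigma_i=p_i\nabla\Sigma_{i-1}$ at $x$ for $1\leq i\leq N$. Since $x$ is
arbitrary, these relations hold everywhere, which means that $\Sigma=L\sigma$.

Return to the point $x$ and its section~$\tau$. By (\ref{contact}),
$L(\sigma-\tau)$ has zero $1$-jet at~$x$. Its components of degree less than
$k$ are the image of $j^{k-1}(\sigma-\tau)$ under the linear
isomorphism~$\Theta_{k-1}$. So $j^{k-1}(\sigma-\tau)$ has zero $1$-jet at~$x$,
that is, $\sigma$ and $\tau$ have the same $k$-jet there. Therefore
$D\sigma(x)=D\tau(x)=0$. This proves Theorem~\ref{main}.\qed

\begin{remark}
Neither bound in Corollary~\ref{bounds} can be improved. Take $M=\g_{-1}$ with
its flat connection and $D=\pi\nabla^k$. A homogeneous $\bE$-valued polynomial
of degree $i$ is a solution exactly when its coefficient lies in~$\bV_i$. This
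gives $\dim\bV$ independent solutions, and those of degree $N$ have zero
$(N-1)$-jet at the origin.
\end{remark}

\begin{remark}
In Proposition~\ref{algebraic}, an element of $\g_{-1}$ acts on $\bV$ as minus
contraction with that element. So $\tn$ is the connection $\nabla+\partial$
of~\cite{bceg}. Their splitting operator is (\ref{L}) with $p_i$ replaced by
their $-\delta^*$, which is another equivariant projection
$\g_1\otimes\bV_{i-1}\to\bV_i$. We do not claim that (\ref{Phi}) is the same
map as their~$\Phi$, and the theorem does not require this.
\end{remark}

\begin{remark}
As in~\cite{bceg}, we have taken the complexified grading to come from one
simple root. If there are several, as for a complex Lie algebra viewed as a
real one, let $\bF$ be the sum of the corresponding Cartan products. The proof
of Proposition~\ref{algebraic} then goes through with one relation $f_j^kv=0$
for each such root, and \S\ref{proof} applies with any equivariant projections.
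\end{remark}

\begin{remark}
Apart from making the construction canonical, the group plays no part in
\S\ref{proof}. With arbitrary connections and projections, the argument closes
any semilinear equation with surjective symbol for which the $s_i$ have
constant rank and are eventually injective.
\end{remark}

\begin{thebibliography}{99}
\bibitem{bceg} T.~Branson, A.~\v{C}ap, M.G.~Eastwood, and A.R.~Gover,
\emph{Prolongations of geometric overdetermined systems},
Internat. J. Math. \textbf{17} (2006), 641--664; arXiv:math/0402100.

\bibitem{cap} A.~\v{C}ap,
\emph{Overdetermined systems, conformal differential geometry, and the BGG
complex}, in Symmetries and Overdetermined Systems of Partial Differential
Equations, IMA Vol. Math. Appl. \textbf{144}, Springer 2008;
arXiv:math/0610225.

\bibitem{eg} M.G.~Eastwood and A.R.~Gover,
\emph{Prolongation on contact manifolds},
Indiana Univ. Math. J. \textbf{60} (2011); arXiv:0910.5519.

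\bibitem{el} M.G.~Eastwood and T.~Leistner,
\emph{Prolongation and Killing two-tensors}, arXiv:2604.17855.

\bibitem{hsss} M.~Hammerl, P.~Somberg, V.~Sou\v{c}ek, and J.~\v{S}ilhan,
\emph{On a new normalization for tractor covariant derivatives},
J. Eur. Math. Soc. \textbf{14} (2012); arXiv:1003.6090.

\bibitem{humphreys} J.E.~Humphreys,
\emph{Introduction to Lie Algebras and Representation Theory},
Grad. Texts in Math. \textbf{9}, Springer 1972.

\bibitem{janet} M.~Janet,
\emph{Le\c{c}ons sur les syst\`emes d'\'equations aux d\'eriv\'ees partielles},
Gauthier-Villars 1929.

\bibitem{knapp} A.W.~Knapp,
\emph{Lie Groups Beyond an Introduction}, second edition, Birkh\"auser 2002.

\bibitem{kostant} B.~Kostant,
\emph{Lie algebra cohomology and the generalized Borel--Weil theorem},
Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem{lepowsky} J.~Lepowsky,
\emph{A generalization of the Bernstein--Gelfand--Gelfand resolution},
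J. Algebra \textbf{49} (1977), 496--511.

\bibitem{neusser} K.~Neusser,
\emph{Prolongation on regular infinitesimal flag manifolds},
Internat. J. Math. \textbf{23} (2012); arXiv:1012.1686.

\bibitem{sw} U.~Semmelmann and G.~Weingart,
\emph{An upper bound for a Hilbert polynomial on quaternionic K\"ahler
manifolds}, arXiv:math/0208079.

\bibitem{spencer} D.C.~Spencer,
\emph{Overdetermined systems of linear partial differential equations},
Bull. Amer. Math. Soc. \textbf{75} (1969), 179--239.
\end{thebibliography}
\end{document}
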